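# A Formal Logic for the Coend Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a type theory for the calculus of ends and coends in enriched category theory. It has opposite categories, functor categories and profunctors of any number of variables. Its proofs are linear λ-terms that compose without restriction, and a syntactic check at each binder replaces all proofs of naturality. The theory is sound and complete for its intended semantics: categories enriched in a symmetric monoidal closed base, with functor categories containing all functors. Over a first-order signature, every map that can be chosen invariantly in all models is definable. We then settle two decision problems for ends and coends over base categories and categories of functors between them. Whether a canonical map *exists* is decidable in polynomial space. Whether two canonical maps are *equal* is undecidable, even with a single category and no axioms.

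## 1 Introduction

Many arguments in category theory are calculations with ends and coends [12,17]. Such a calculation resembles a proof in predicate logic: ends and coends act as quantifiers, hom-objects act as a directed equality, and the Yoneda lemma eliminates that equality. The resemblance is informal, because a map may be moved under an integral sign only if it is natural, and composites of extranatural maps need not be natural.

New and Licata's virtual equipment type theory (VETT) [21] makes part of this practice formal. An ordered linear discipline guarantees naturality, and the theory is complete for an abstract notion of model based on virtual equipments. Its functors have one variable and its profunctors have two. Functor categories, opposite categories and a formal treatment of the many-variable coend calculus are left open there.

In this work we define *coend type theory* (CETT), which has these features. Proofs are written pointwise, and object variables may be repeated. Each proof has an Eilenberg–Kelly graph [5], and a variable may be bound only when it lies on no closed loop of that graph. Our results are as follows.

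1. Two proofs are equal in CETT exactly when they are equal for all enriched categories (Theorems 1 and 2). This holds over any set of axioms.
2. Over a first-order signature, the closed proofs are exactly the *canonical* maps, meaning those chosen in every model compatibly with equivalences of models (Theorem 3).
3. Existence of a canonical map is decidable in polynomial space, when the categories involved are base categories or categories of many-variable functors between them (Theorem 4).
4. Equality of canonical maps is undecidable (Theorem 5).

By the first two results, the last two are facts about enriched category theory that do not depend on our syntax. In particular, no effective coherence theorem can describe exactly which diagrams of the coend calculus commute.

CETT does not contain all of VETT. Its bases are symmetric, and it omits cartesian products, graphs of profunctors and presheaf categories. Also, our completeness and undecidability results concern all bases together, and make no claim about the single base Set.

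**Basics of Ends and Coends.** A *cosmos* $\mathcal V$ is a complete and cocomplete symmetric monoidal closed category. Functors and naturality are always meant in the enriched sense. For a functor $P:\mathcal A^{op}\otimes\mathcal A\to\mathcal V$, a family $Q\to P(a,a)$ is *natural*, or a *wedge*, if the two induced maps $Q\otimes\mathcal A(a,b)\to P(a,b)$ agree. The end $\int_aP(a,a)$ is the universal wedge, and the coend $\int^aP(a,a)$ is dual. We use the Yoneda lemma and the following facts ([5]; [12, §§1.7–2.2]).

- **(N1)** Identities and the actions of functors are natural. Naturality is preserved by tensoring, currying and substituting functors for variables.
- **(N2)** When natural families are composed, their variables join into open paths and closed loops. If the objects on the loops are held fixed, the composite is natural in the object on each path.
- **(N3)** A map into an end is natural in a parameter exactly when its components are, and dually for coends.

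**Outline.** Section 2 gives the syntax, and Section 3 develops basic category theory in it. Section 4 proves soundness, completeness and definability. Section 5 states the decision results, which are proved in Appendices A and B. Section 6 discusses related and future work.

## 2 Syntax of CETT

Following VETT, we call the four syntactic classes *categories*, *objects*, *sets* and *elements*. They denote categories, functors, profunctors and maps between profunctors.

### 2.1 Category Connectives

Let $\epsilon$ range over the signs $+$ and $-$. We read $A^+$ as $A$ and $A^-$ as its opposite. Categories and objects are

$$A,B::=X\mid[A^\epsilon,B]\qquad\qquad s,t::=x\mid c\mid s\,t\mid\lambda x.t,$$

where $X$ is a base category and $c$ is a constant. There are infinitely many variables of each category. Opposites are needed only in argument positions, since $[A,B^{op}]\cong[A^{op},B]^{op}$. Functors of several variables are curried.

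If $f:[A^\epsilon,B]$ and $t:A$, then $f\,t:B$. The *sign* of an occurrence of a variable is the product of the signs $\epsilon$ of the argument positions containing it. We may form $\lambda x.t:[A^\epsilon,B]$ when $x:A$ occurs exactly once in $t:B$, with sign $\epsilon$. Free variables may occur any number of times.

Objects are identified up to $\beta\eta$-conversion. Because abstraction is linear, conversion preserves free occurrences and their signs.

### 2.2 Set Connectives

The sets are

$$P,Q::=R(t_1,\dots,t_n)\mid s\to t\mid I\mid P\otimes Q\mid P\multimap Q\mid \textstyle\int_xP\mid\int^xP.$$

A profunctor symbol $R$ has a category and a sign for each argument. In the hom $s\to t$, both objects have the same category. Signs are reversed to the left of $\to$ and $\multimap$.

The variable bound by an end or coend must occur exactly twice, once with each sign. We write $P(x,y)$ for a set in which $x$ occurs once, negatively, and $y$ occurs once, positively. The tensor and homs of VETT correspond to $\int^x(P\otimes Q)$ and $\int_x(P\multimap Q)$.

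Elements are typed by judgments $\Gamma\vdash e:P$, where $\Gamma$ is a linear context of hypotheses $z:Q$. They carry type annotations, which we suppress. The rules for $I$, $\otimes$ and $\multimap$ are those of the linear λ-calculus [18]. The other rules are as follows.

$$\frac{\Gamma\vdash e:P\qquad x\notin\Gamma\qquad e\text{ has no }x\text{-loop}}{\Gamma\vdash\Lambda x.e:\int_xP}\qquad\frac{\Gamma\vdash e:\int_xP}{\Gamma\vdash e\,t:P[t/x]}\qquad\frac{\Gamma\vdash e:P[t/x]}{\Gamma\vdash(t,e):\int^xP}$$

$$\frac{\Gamma\vdash e:\int^xP\qquad\Delta,z:P\vdash e':Q\qquad x\notin\Delta,Q\qquad e'\text{ has no }x\text{-loop}}{\Gamma,\Delta\vdash\mathsf{let}\ (x,z)=e\ \mathsf{in}\ e':Q}$$

$$\frac{}{\vdash\mathsf{id}_t:t\to t}\qquad\frac{\Gamma\vdash m:\int_xP(x,x)\qquad\Delta\vdash h:s\to t}{\Gamma,\Delta\vdash\mathsf J(m,h):P(s,t)}\qquad\frac{\Gamma\vdash e:\int_x(f\,x\to g\,x)}{\Gamma\vdash\mathsf{ext}\,e:f\to g}$$

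The side conditions refer to the *graph* of an element, which is defined simultaneously with typing. Reverse all signs in $\Gamma$. A graph for $\Gamma\vdash P$ consists of

- a partition of the free variable occurrences into *arcs*, each joining two oppositely signed occurrences of one variable, and
- a finite multiset of *loops*, each coloured by a variable.

An arc is coloured by the variable at its ends. Graphs compose by following paths and recording any new loops. They form a compact closed category [13], which gives the graphs for the rules of the linear λ-calculus.

The remaining rules join copies of an object, occurrence by occurrence, and pass all other occurrences from premise to conclusion:

- $e\,t$, $(t,e)$ and $\mathsf{id}_t$ join the two copies of $t$.
- $\mathsf J$ joins $s$ and $t$ in its premise to their copies in its conclusion, and $\mathsf{ext}$ does the same for $f$ and $g$.
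- In each binding rule the two occurrences of $x$ form an arc, which is deleted.

For example, $\mathsf{id}_x\otimes(x,\mathsf{id}_x):(x\to x)\otimes\int^y(y\to y)$ has an $x$-loop, so $x$ cannot be bound. Indeed, this family is not a wedge for the ordinary category $\{0\to1\}$, whose two identities remain distinct in the coend.

### 2.3 Equational Theory

For $h:f\to g$ in a functor category, define

$$\mathsf{ap}\,h=\mathsf J(\Lambda f.\Lambda x.\mathsf{id}_{fx},h):\textstyle\int_x(f\,x\to g\,x).$$

Equality is the congruence on well-typed elements generated by the $\beta\eta$ laws of the linear λ-calculus and the laws below, with the usual freshness conditions. The $\eta$ laws for $I$ and $\otimes$ have the same general form as the one for coends.

| | $\beta$ | $\eta$ |
|---|---|---|
| End | $(\Lambda x.e)\,t=e[t/x]$ | $\Lambda x.e\,x=e$ |
| Coend | $\mathsf{let}\,(x,z)=(t,e)\,\mathsf{in}\,e'\ =\ e'[t/x][e/z]$ | $\mathsf{let}\,(x,z)=e\,\mathsf{in}\,e'[(x,z)/w]\ =\ e'[e/w]$ |
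| Hom | $\mathsf J(m,\mathsf{id}_t)=m\,t$ | $\mathsf J(\Lambda x.k\,x\,x\,\mathsf{id}_x,h)=k\,s\,t\,h$ |
| Functor | $\mathsf{ap}(\mathsf{ext}\,e)=e$ | $\mathsf{ext}(\mathsf{ap}\,h)=h$ |

Here $k:\int_x\int_y((x\to y)\multimap P(x,y))$.

An element is *closed* if it has no hypotheses and no free variables. A *signature* lists base categories, object constants and profunctor symbols. A *theory* may also have element constants of closed sets, with empty graph, and equations between closed elements.

**Lemma 1.**

1. *The free variables of a judgment, including those inside its element, are the colours of its graph.*
2. *Typing and equality are closed under substitution. The graph of $e'[e/z]$ is the composite of the two graphs. The graph of $e[t/x]$ replaces each $x$-coloured component by parallel components, one for each free occurrence in $t$.*
3. *Equal elements have equal graphs.*

*Proof.* Parts 1 and 2 are inductions on typing. Only a binder deletes a component, and it deletes the only component of that colour. When we substitute under a binder, the bound variable is fresh, so its components and its side condition are unaffected.

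For part 3, the laws of the linear λ-calculus hold in any compact closed category. In the two quantifier $\beta$ laws, $x$ colours a single arc, so substitution joins the two copies of $t$ and does nothing else. The other laws straighten zigzags. Both sides of an axiom have the empty graph. ∎

## 3 Formal Category Theory in CETT

Call a variable *generic* in $e$ if it colours exactly one component of the graph, and that component is an arc.

**Lemma 2 (Morphism Induction).** *Let $\Gamma,h:x\to y\vdash e,e':Q$, where $x\ne y$ are generic in both elements. If $e$ and $e'$ become equal on substituting $x$ for $y$ and $\mathsf{id}_x$ for $h$, then $e=e'$.*

*Proof.* By genericity, $k=\Lambda x.\Lambda y.\lambda h.\lambda\Gamma.e$ is well typed. The $\eta$ law gives $\lambda\Gamma.e=k\,x\,y\,h=\mathsf J(\Lambda x.k\,x\,x\,\mathsf{id}_x,h)$, and the right side depends only on the substitution instance. ∎

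Let $\mathcal S$ be the category whose objects are sets and whose arrows are elements $z:P\vdash e:Q$ modulo equality. Free variables and loops are allowed. This is a small symmetric monoidal closed category.

**Construction 1.** *The objects of each category $A$ form an $\mathcal S$-category $T_A$ with hom-objects $s\to t$. Moreover:*

1. *Every object or set is a functor of its free occurrences, with variances given by their signs.*
2. *Substitution is composition of functors. The connectives $\to$, $\otimes$ and $\multimap$ give the hom, tensor and internal hom functors.*
3. *If $x$ is generic in $e$, the family $e[t/x]$ is natural in $t$.*

*Proof.* Suppose $x$ occurs once and positively in an object $u(x)$ or a set $Q(x)$. For $h:s\to t$ put

$$u(h)=\mathsf J(\Lambda x.\mathsf{id}_{u(x)},h):u(s)\to u(t),\qquad Q(h)=\mathsf J(\Lambda x.\lambda z.z,h):Q(s)\multimap Q(t).$$

For a negative occurrence, the same expressions have the reversed types. Diagrammatic composition $h;h'$ is the action of $h'$ on $h$.

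Each claim is now an equation with some hypotheses of hom type. This covers the category and functor laws, the commutation of actions in distinct variables, the comparisons in part 2 and the wedge equation. State the equation with fresh variables as the endpoints of those hypotheses, so that these variables are generic. Apply Lemma 2 to the hypotheses one at a time. The two sides then agree by $\beta$, and the general case follows by substitution. ∎

The same argument gives $\mathsf J(m,h)=P(s,h)(m\,s)$. Here are two examples, the second of which uses a coend that VETT cannot form.

**Lemma 3.**

1. *(Yoneda) $\int_y((x\to y)\multimap Q(y))\cong Q(x)$.*
2. *(Cyclicity) $\int^x(x\to G(Fx))\cong\int^y(y\to F(Gy))$, naturally in the functor variables $F$ and $G$.*

*Proof.* For part 1, take $m\mapsto m\,x\,\mathsf{id}_x$ and $z\mapsto\Lambda y.\lambda h.Q(h)z$. They are inverse by $\beta\eta$ and Lemma 2.

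For part 2, take $(x,k)\mapsto(Fx,F(k))$ and the symmetric map. Writing $T=GF$, the composite sends $(x,k)$ to $(Tx,T(k))$. This equals $(x,k)$ by naturality of the coend injection along $k$, applied to $\mathsf{id}_{Tx}$. The variables $F$ and $G$ are generic, so naturality in them is automatic. ∎

## 4 Semantics

**Definition 1.** A *model* of a signature consists of a cosmos $\mathcal V$, a small $\mathcal V$-category $⟦X⟧$ for each base category, an object for each constant, and a $\mathcal V$-valued functor for each profunctor symbol. We interpret $[A^\epsilon,B]$ as the $\mathcal V$-category of *all* functors $⟦A⟧^\epsilon\to⟦B⟧$. A model of a theory also interprets the element constants and satisfies the equations.

Small $\mathcal V$-categories form a symmetric monoidal closed category, and taking opposites preserves tensor products. So every object denotes a functor of its free occurrences, compatibly with $\beta\eta$ and substitution. So does every set, with the standard meaning of each connective.

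**Theorem 1 (Soundness).** *Given a model and an assignment $\rho$ of objects to variables, each $\Gamma\vdash e:P$ denotes a map $⟦e⟧_\rho:⟦\Gamma⟧_\rho\to⟦P⟧_\rho$. This map is natural in each generic variable, and equal elements denote equal maps.*

*Proof.* We strengthen the statement. Label each arc of $e$ independently by an object, and label each $x$-loop by $\rho(x)$. By induction on $e$, we define a map for every such labelling, natural in the label of each arc. The map $⟦e⟧_\rho$ is the case where all labels come from $\rho$.

For a rule that binds no object variable, a labelling restricts to the premises. We interpret the linear λ-calculus as usual, and interpret $e\,t$, $(t,e)$ and $\mathsf{id}_t$ by projections, injections and identities. We interpret $\mathsf J$ by projection at $s$ followed by the action of $P(s,-)$. We interpret $\mathsf{ext}$ by the identity, since homs of functor categories are ends. Naturality follows from (N1) and (N2).

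For $\Lambda x.e$, let the label of the $x$-arc vary. By induction this gives a wedge, and hence a map into the end, which is natural in the other arcs by (N3). It does not depend on $\rho(x)$, because there is no $x$-loop. Coends are dual.

A further induction shows that the interpretation commutes with both kinds of substitution. The quantifier laws are then the universal properties. The laws for $\mathsf J$ express the Yoneda isomorphism $\int_aP(a,a)\cong\int_a\int_b[\mathcal A(a,b),P(a,b)]$. Finally, $\mathsf{ap}$ denotes the identity. ∎

### 4.1 Completeness

We want to make $\mathcal S$ and the $T_A$ into a model. The difficulty is that a semantic wedge or functor is an arbitrary infinite family, which need not come from a single expression. We show that invariance of graphs forces it to come from one.

**Lemma 4 (Wedges are Definable).** *The sets $\int_xP$ and $\int^xP$ are the end and coend of $P$ over $T_A$ in $\mathcal S$.*

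*Proof.* The projections form a wedge by Construction 1. Let $z:Q\vdash e_t:P(t,t)$ be any wedge, so that

$$z:Q,\ h:s\to t\ \vdash\ P(s,h)\,e_s=P(h,t)\,e_t.$$

The graph of the action $P(s,h)$ has no arc with both ends in $P(s,s)$. Hence the left side has exactly the loops of $e_s$, and likewise the right side has those of $e_t$. By Lemma 1, all the $e_t$ have the same loops.

Let $S$ be the finite set consisting of the colours of these loops and the free variables of $Q$ and $\int_xP$. Then $\mathrm{FV}(e_t)\subseteq S\cup\mathrm{FV}(t)$. Choose $x\notin S$, so that $\Lambda x.e_x$ is well typed.

If $x\notin\mathrm{FV}(t)$, take $s=x$ in the wedge equation, and substitute $t$ for $x$ and $\mathsf{id}_t$ for $h$. This gives $e_x[t/x]=e_t$. For arbitrary $t$, choose a fresh $y$ and use this twice:

$$e_t=e_y[t/y]=e_x[y/x][t/y]=e_x[t/x].$$

So the wedge factors through $\Lambda x.e_x$, uniquely by $\eta$.

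A cowedge into $Q$ is a wedge from $I$ to $P\multimap Q$. The same argument shows that it consists of the instances of a single component with no $x$-loop. The $\beta\eta$ laws for coends then give its unique factorization. ∎

Application gives a functor $T_{[A^\epsilon,B]}\to[T_A^\epsilon,T_B]$. It is injective on objects by $\eta$. By Lemmas 2 and 4 it acts on homs as $\mathsf{ap}$, so it is fully faithful.

**Lemma 5 (Functors are Definable).** *Every $\mathcal S$-functor $F:T_A^\epsilon\to T_B$ is isomorphic to one given by an object of $[A^\epsilon,B]$.*

*Proof.* We treat $\epsilon=+$. For the other case, reverse the homs of $A$ throughout. Write $F_{s,t}(h)$ for the action on homs, so that

$$F_{t,t}(\mathsf{id}_t)=\mathsf{id}_{Ft},\qquad F_{s,t}(h);F_{t,u}(h')=F_{s,u}(h;h').$$

Call the second equation $C(s,t,u)$.

*Graphs.* The first equation shows that $F_{t,t}$ has no loop, and no arc with both ends in the target $Ft$. The same holds for $F_{t,t}(h;h')$, because every arc meeting the result of $h;h'$ ends in a hypothesis. By $C(t,s,t)$, it also holds for every $F_{s,t}$.

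Fix an object $s_0$ and let $S=\mathrm{FV}(s_0)\cup\mathrm{FV}(Fs_0)$. Every occurrence in $Ft$ is joined by $F_{s_0,t}$ to one in $s_0$, $Fs_0$ or $t$. Hence

$$\mathrm{FV}(Ft)\subseteq S\cup\mathrm{FV}(t),\qquad\mathrm{FV}(F_{t,u})\subseteq S\cup\mathrm{FV}(t)\cup\mathrm{FV}(u).$$

For the same reason, a variable $x\notin S$ occurs exactly once in $Fx$, and positively. So $f_x=\lambda x.Fx$ is well typed. All variables below are distinct and outside $S$.

*The isomorphism away from $x$.* For $t$ not containing $x$, put

$$\theta^x_t=F_{x,t}[t/x](\mathsf{id}_t):f_x\,t\to Ft.$$

Its inverse is $F_{t,x}[t/x](\mathsf{id}_t)$, by substitution in $C(x,t,x)$ and $C(t,x,t)$. If neither $t$ nor $u$ contains $x$, then for $h:t\to u$ we have

$$\theta^x_t;F_{t,u}(h)=F_{x,u}[t/x](h)=f_x(h);\theta^x_u.$$

The first equality is an instance of $C(x,t,u)$. The second is naturality of $F_{x,u}$ in its generic variable $x$.

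*Gluing.* The variable $y$ is generic in $\theta^x_y$. So $\sigma^{xy}_t=\theta^x_y[t/y]$ is a natural isomorphism $f_x\cong f_y$, defined at every $t$. When $t$ avoids $x$ and $y$, the equation $C(x,y,t)$ gives $\sigma^{xy}_t;\theta^y_t=\theta^x_t$. Taking $t$ to be a third variable $v$ and substituting for it gives $\sigma^{xy};\sigma^{yv}=\sigma^{xv}$ everywhere.

Now fix $x$. For any $t$, put $\theta_t=\sigma^{xy}_t;\theta^y_t$ with $y$ fresh for $t$. The last two identities show that this does not depend on $y$. Since $y$ can be chosen fresh for any two objects at once, $\theta$ is a natural isomorphism $f_x\cong F$. ∎

**Theorem 2 (Completeness).** *Every theory has a model and an assignment $\rho_0$ such that, for all $\Gamma$ and $P$, interpretation is a bijection from the elements $\Gamma\vdash e:P$ modulo equality to the maps $⟦\Gamma⟧_{\rho_0}\to⟦P⟧_{\rho_0}$. In particular, elements that agree in all models are equal.*

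*Proof.* *The base.* Ends and coends of $\mathcal S$-valued functors are ordinary limits and colimits of small diagrams built with $\multimap$ and $\otimes$. Let $\mathcal V$ consist of the presheaves on $\mathcal S$ that send each colimit cocone with vertex $Q\otimes\int^xP$, given by Lemma 4, to a limit.

This subcategory contains the representables and is reflective [6]. The chosen cocones are closed under tensoring, so it is an exponential ideal for Day convolution. By Day's reflection theorem [4], it is a cosmos. The embedding $\mathcal S\to\mathcal V$ is fully faithful and preserves the monoidal closed structure, the ends and the coends. We regard each $T_A$ as a $\mathcal V$-category and put $⟦X⟧=T_X$.

*Functor categories.* By induction on $A$ we construct

- a full subcategory $D_A\subseteq⟦A⟧$ meeting every isomorphism class, and
- a fully faithful functor $p_A:D_A\to T_A$ that is surjective on objects.

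Given these, choose a section $q_A$ of $p_A$ and a retraction $r_A:⟦A⟧\to D_A$. Both are equivalences. For a base category, all of these functors are identities.

Let $C=[A^\epsilon,B]$. The functor $j:T_C\to[D_A^\epsilon,T_B]$ sending $f$ to $f\circ p_A$ is fully faithful and injective on objects. Let $D_C$ consist of those $F$ such that $F(D_A)\subseteq D_B$ and $p_B\circ F|_{D_A}$ lies in the image of $j$. The assignment $F\mapsto p_B\circ F|_{D_A}$ is fully faithful, and so it factors uniquely as $j\circ p_C$ with $p_C$ fully faithful. By construction,

$$p_B(Fa)=(p_CF)(p_Aa)\quad\text{as functors on }D_C\otimes D_A^\epsilon.\tag{$*$}$$

For $K:T_A^\epsilon\to T_B$ put $K^\sharp=q_B\circ K\circ(p_Ar_A)^\epsilon$. If $f$ is an object of $T_C$, then $f^\sharp\in D_C$ and $p_Cf^\sharp=f$. Every object of $⟦C⟧$ is isomorphic to some $K^\sharp$, and hence to some $f^\sharp$ by Lemma 5. This completes the induction.

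*The interpretation.* Interpret a constant $c$ as $q(c)$, and a symbol $R$ as $R(pr-,\dots,pr-)$. We compare this interpretation with the syntax by three inductions.

First, the functor $⟦t⟧$ sends tuples in $D$ into $D$, and there $p\circ⟦t⟧=t\circ p$. Application is handled by $(*)$. For abstraction, the induction hypothesis gives membership in $D_C$ and gives the equation after composing with $j$, which is monic.

Second, there are natural isomorphisms $\iota_P:⟦P⟧(\vec a)\cong P(p\vec a)$ for $\vec a$ in $D$. For homs, $\iota$ is the action of $p$. For symbols and the multiplicative connectives, it comes from the embedding of $\mathcal S$. For quantifiers, use Lemma 4 and the invariance of ends and coends under the equivalences $⟦A⟧\supseteq D_A\to T_A$. We interpret the element constants through $\iota$.

Third, if $\rho$ takes values in $D$, then $\iota$ carries $⟦e⟧_\rho$ to the substitution instance $e[p\rho]$. By construction, $\iota$ respects the monoidal closed structure, projections, injections, identities and actions. This handles the rules without object binders, including $\mathsf J$, hence $\mathsf{ap}$, and hence its inverse $\mathsf{ext}$. A map into an end or out of a coend is determined by its components at objects of $D_A$. For a binder, these components agree by $\beta$ and the induction hypothesis.

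It follows that the axioms hold. Take $\rho_0(x)=q(x)$. Then interpretation is, up to $\iota$, the fully faithful embedding $\mathcal S\to\mathcal V$. ∎

### 4.2 Canonical Maps

A map can exist in every model without being definable. Let $H=\int^x(x\to x)$. A map $H\to H\otimes H$ exists when the category is empty, since then $H$ is initial. Otherwise one can be obtained by choosing an object. The next definition excludes such choices.

A category is *simple* if it has the form $[X_1^{\epsilon_1},\dots[X_n^{\epsilon_n},Y]\dots]$ with $n\ge0$ and with $X_i$ and $Y$ base categories. A signature is *first-order* if its constants have simple categories and its profunctor symbols have base arguments. From now on we fix such a signature, with no element constants or axioms.

**Definition 2.** An *equivalence of models* consists of a symmetric monoidal equivalence $\Phi$ of their bases, isomorphisms $\Phi_*⟦X⟧\cong⟦X⟧'$ respecting the constants, and natural isomorphisms $\Phi⟦R⟧\cong⟦R⟧'$ along these. By the universal properties, it induces $\Phi⟦P⟧\cong⟦P⟧'$ for each closed $P$.

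A *canonical element* of $P$ is a choice of a map $I\to⟦P⟧$ in every model, preserved by these isomorphisms. A *canonical map* $P\to Q$, natural in $\vec x$, is a canonical element of $\int_{\vec x}(P\multimap Q)$.

We compare canonical elements by their values in the model of Theorem 2, which we call the *generic model*. Definability, here and in the introduction, is meant in this sense. Invariance alone does not relate the choices made in inequivalent models.

**Theorem 3 (Definability).** *Every closed element denotes a canonical element. Conversely, every canonical element agrees in the generic model with a closed element, which is unique up to equality. Hence $P$ has a canonical element exactly when it has a closed one.*

*Proof.* The interpretation uses only structure that equivalences preserve, which gives the first claim.

For the converse, let $\pi$ permute the variables of each category. It acts as an automorphism of $\mathcal S$ that permutes the chosen cocones, so it extends to an equivalence $\Phi$ of $\mathcal V$. Together with the isomorphisms $t\mapsto\pi t$, this is an equivalence of the generic model with itself. The choices of $q$ and $r$ play no role here, because $r$ is the identity at base categories and $p$ is invertible at simple ones.

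The definitions of $D$, $p$ and $\iota$ involve no choices, so they commute with $\pi$. The induced action on $\mathcal V(I,⟦P⟧)\cong\mathcal S(I,P)$ is therefore $e\mapsto\pi e$.

So a canonical element is represented by some $e$ with $\pi e=e$ for all $\pi$. By Lemma 1, the finite set $\mathrm{FV}(e)$ is invariant under every $\pi$, and hence is empty. Uniqueness follows from Theorem 2. ∎

Call a set or element *simple* if it mentions only simple categories. The constituents of a simple category are simple, so Sections 3 and 4 apply unchanged to the calculus restricted to simple categories. Both calculi have the same models. Applying Theorem 3 to each gives the following.

**Corollary 1.** *A closed simple set that has a closed element has a closed simple element.*

## 5 Decision Problems

Two tasks recur in coend calculations: finding the evident map between two expressions, and checking that two such maps agree. The first can be automated.

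**Theorem 4 (Existence).** *Given a finite first-order signature and a closed simple set $P$, it is decidable in polynomial space whether $P$ has a canonical element.*

The proof is in Appendix A. Cut elimination bounds the number of steps in a proof, but it does not bound the objects at which quantifiers are instantiated. Each bound variable occurs twice, so these objects solve a system of equations in which every unknown occurs twice. We solve such systems while keeping track of loops.

The second task cannot be automated. Let $\Sigma_0$ have one base category $X$, constants $a:X$ and $G:[X^+,[X^+,X]]$, a covariant unary symbol $M$, a contravariant unary symbol $L$, and a nullary symbol $D$.

**Theorem 5 (Undecidability of Coherence).** *It is $\Sigma^0_1$-complete to decide whether two closed elements of the same set over $\Sigma_0$ are equal in every model. This holds even when all quantifiers and homs are over $X$.*

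The proof is in Appendix B. Naturality lets a morphism slide through a fixed composite. The depth at which it acts in a nested application of $G$ stores a counter. Morphisms bound by different λ-abstractions obstruct one another, and this supplies the finite control of a counter machine.

## 6 Related and Future Work

The closest work is VETT [21], from which we take the view of a hom-object as a directed identity type with $\beta\eta$ laws. Its completeness theorem is for abstract models. So is that of Nasu's internal logic of virtual double categories [20], which does not handle the coend of an endoprofunctor. Both theories have models outside the scope of CETT.

Cáccamo and Winskel [2] give a calculus of ends for ordinary categories that derives the existence of natural isomorphisms, without terms for them. Laretto, Loregian and Veltri [15] have directed equality, ends and coends, interpreted in ordinary categories by dinatural transformations. These do not always compose, so their cut rule is restricted. CETT instead restricts binding. Dependent directed type theories such as [3] address a different kind of expressiveness. We know of no earlier calculus of many-variable ends and coends whose equality of maps is complete for enriched categories.

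Graphs and the loop condition are due to Eilenberg and Kelly [5], and were applied to coherence by Kelly and Mac Lane [14]. Shulman [24] and Willerton [25] discuss abstract settings for extranaturality. The partial surjections $p_A$ in Theorem 2 adapt Friedman's completeness proof for the simply typed λ-calculus [7].

Appendix A adapts Levy's procedure for linear second-order unification with two occurrences of each unknown [16], adding signs, scopes and the loop condition. The use of context unknowns for rewrite steps appears in [22], and Hughes [10] recovers the quantifier witnesses of linear proofs by unification.

Without quantifiers, equality in free $*$-autonomous categories is decidable [1] and PSPACE-complete [9]. That lower bound, like ours, encodes a reconfiguration game. Our reduction to binary constraints resembles the clause splitting in [8]. Pistone [23] studies coherence when *second-order* quantifiers are read as ends and coends. In Theorem 5 the quantifiers range only over an uninterpreted category.

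We leave open whether existence is decidable for iterated functor categories, and whether equality over Set alone is decidable. It would also be useful to add the cartesian connectives of VETT, which would require graphs that branch.

## A Details of the Decision Procedure

By Theorem 3 and Corollary 1, we must decide whether $P$ has a closed simple element. Using $\mathsf{ext}$, replace each hom $f\to g$ of a functor category by the isomorphic set $\int_{\vec x}(f\vec x\to g\vec x)$. All remaining homs are between objects of base categories. In normal form, these objects are trees whose nodes are constants and variables. We also regard $R(\vec t\,)$ as a tree, of an extra base category.

### A.1 Cut Elimination

A *context* $K$ is a tree with one hole. A hypothesis $u\to v$ *rewrites* $K[u]$ to $K[v]$ if the hole is positive, and $K[v]$ to $K[u]$ if it is negative.

Take the sequent calculus for first-order multiplicative intuitionistic linear logic, reading ends as $\forall$ and coends as $\exists$. Impose the loop condition on the two eigenvariable rules. As axioms take

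$$\Theta\vdash s\to t\qquad\text{and}\qquad R(\vec s\,),\Theta\vdash R(\vec t\,),$$

where $\Theta$ is a multiset of homs that rewrites $s$ to $t$, or $R(\vec s\,)$ to $R(\vec t\,)$, using each hypothesis exactly once. An axiom is thus witnessed by equations

$$s=K_1[u_1],\qquad K_1[v_1]=K_2[u_2],\qquad\dots,\qquad K_n[v_n]=t,\tag{1}$$

where $u_i,v_i$ are the two sides of the $i$th hypothesis in the appropriate order. For $n=0$ the equation is $s=t$.

An axiom denotes a composite of actions. Its graph is obtained by joining corresponding occurrences across each equation and between the two copies of each $K_i$. Every derivation therefore denotes an element, and has a graph.

**Lemma 6.** *For every simple element there is a cut-free derivation of its expanded sequent with the same graph.*

*Proof.* First allow cuts. The multiplicative and quantifier rules translate as usual, with identities expanded to atoms. The rule $\mathsf{ext}$ disappears, and $\mathsf{id}$ comes from an axiom with $n=0$.

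For $\mathsf J$, instantiate the end at $s$ and use a derivation of $Q(s),s\to t\vdash Q(t)$. This is built by induction on $Q$, together with its contravariant version. At the atom where the distinguished variable is applied to arguments $\vec u$, instantiate the expanded hom at $\vec u$ and use an axiom. The resulting graph joins the copies of $s$ and of $t$ and passes everything else through, as $\mathsf J$ does.

Now eliminate topmost cuts by the usual induction on the number of rules. The multiplicative and commuting reductions preserve graphs, because graphs form a compact closed category. The principal quantifier reductions preserve them by Lemma 1, since the eigenvariable colours a single arc.

The only new case is a cut between two axioms. On an $R$-atom, concatenate the rewriting sequences. On a hom hypothesis used in the context $K$, replace that step by the sequence deriving the hypothesis, placed inside $K$ and reversed if the hole is negative. Both operations preserve graphs by functoriality.

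With eigenvariables named apart, no reduction changes the $x$-coloured components at a surviving rule that binds $x$. So the loop conditions are preserved. ∎

### A.2 Quadratic Systems

An *unknown* has a simple category and a finite set of permitted variables. A *system* is a finite multiset of equations between trees built from constants, variables and unknowns, in which every unknown occurs exactly twice. A *solution* $\sigma$ assigns to each unknown an object in its permitted variables, so that the equations hold.

Consider the variable occurrences in the instantiated equations. Join corresponding occurrences across each equation, and join the two copies of each occurrence in any $\sigma(W)$. The solution is *loop-free* if this multigraph has no cycle.

In a cut-free derivation of $\vdash P$, each connective is introduced once and each atom enters one axiom. Guess the tree of rules, the order of the hypotheses in each axiom, and the category and sign of each context. This guess has polynomial size. Replace the quantifier witnesses and the contexts $K_i$ by unknowns, each permitted the eigenvariables in its scope.

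Each bound variable of $P$ occurs twice, so the equations (1) of all the axioms form a system. Its cycles are exactly the loops that arise in the derivation. A loop coloured by an eigenvariable violates a side condition, and any other free variable would survive in the final graph. Hence $P$ has a closed element if and only if one of these systems has a loop-free solution.

**Lemma 7.** *The existence of a loop-free solution is decidable in polynomial space.*

*Proof.* We transform systems by three nondeterministic steps.

1. **Erase.** Replace an unknown of category $[X^+,X]$ by the identity.
2. **Cancel.** Replace an equation $H(\vec s\,)=H(\vec t\,)$ by the equations $s_i=t_i$. If $H$ is an unknown, require its category to have a closed object.
3. **Overlap.** Take an equation $U(\vec s\,)=W(\vec t\,)$, in either orientation, where $W$ is an unknown and $U\ne W$. Make well-typed replacements
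$$U(\vec a):=H(l_1,\dots,l_k),\qquad W(\vec b):=H(r_1,\dots,r_k)$$
throughout the system. Then remove the common root $H$ from the chosen equation, equating its arguments.

The overlap step has two forms.

- If $U$ is an unknown, then $H$ is a new unknown, permitted the variables permitted to both $U$ and $W$. For each $i$, one of $l_i,r_i$ is a single parameter, and the other is a new unknown applied to parameters.
- If $U$ is a constant, or a variable permitted to $W$, then $H=U$ and $l_i=a_i$. Each $r_i$ is a new unknown applied to parameters.

The new unknowns other than $H$ inherit the permissions of the unknown they help to replace. Afterwards every unknown again occurs twice.

*The steps reflect loop-free solutions.* Given a loop-free solution of the new system, use the replacements to solve the old one. For a cancelled unknown, choose a closed object. In an overlap of unknowns, the edge joining the two copies of an occurrence in $\sigma(H)$ becomes a path of length three through its four old copies. When $H$ is a variable, we only add an isolated edge or lengthen the end of a path. Nothing else changes, so no cycle is created.

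*A loop-free solution guides the steps to the empty system.* Choose any equation. If one of its roots is an unknown assigned the identity, erase it. Otherwise, if the roots coincide, cancel. In the case of an unknown root $H$, the object $\sigma(H)$ is closed, since a variable in it would give a cycle of length two.

If the roots differ, at least one is an unknown. Superimpose $\sigma(U)$ and $\sigma(W)$ at their roots, and cut each branch at the first hole of either. The common top part is the value of $H$, and the subtrees below the cuts are the values of the other new unknowns. This determines an overlap step. By the same comparison of paths, the new solution is loop-free.

Cancelling and overlapping reduce the total size of the instantiated equations. Erasing preserves that size and removes an unknown. So the process terminates.

*The systems stay small.* Consider the total number $E$ of edges in the trees of the system. Let $U$ and $W$ have arities $n$ and $m$. In the first form of overlap, the arities of the new unknowns, including $H$, sum to $n+m$, and each occurs twice afterwards. In the second form, the affected nodes contribute $n+2m$ edges both before and after. Thus no step increases $E$.

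At most $E$ equations have an edge, and a step creates at most $E$ equations. An equation without edges is removed in one step that creates none. If we always treat such equations first, the system has polynomial size throughout.

Finally, consider the test for a closed object. Along a branch on which the set of parameters below stays constant, a segment between repetitions of the same base category and sign can be removed. So some closed object has polynomial depth if any exists, and we can search for it in polynomial space.

The whole procedure runs in nondeterministic polynomial space, which equals PSPACE by Savitch's theorem. ∎

This proves Theorem 4.

## B Details of the Undecidability Proof

### B.1 Token Games

A *track* is either a *triangle*, the complete graph on three vertices, or a *ray*, the path $0,1,2,\dots$. Each vertex of a triangle is a *place*. A ray has four places: $\{0\}$ and the three classes of positive integers modulo 3.

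A *game* has finitely many tracks and a set of legal tuples of places. A *position* puts one token on each track, and is legal if its tuple of places is. A *move* passes between legal positions by sliding one token along an edge. The game is *binary* if legality means avoiding a given set of *conflicts*, which are pairs of places on distinct tracks.

**Lemma 8.** *It is $\Sigma^0_1$-hard to decide whether two legal positions of a binary game, both with all ray tokens at $0$, are connected by moves.*

*Proof.* Take a deterministic two-counter machine, started with empty counters, that empties them before halting in a unique final state. We may assume that each step changes the state, and changes at most one counter by one. Halting is $\Sigma^0_1$-complete [19]. By determinism, the machine halts exactly when its initial and final configurations are connected by steps taken in either direction.

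The *type* of a configuration consists of its state and the places of its counters. Two types are *adjacent* if some step joins configurations of those types. This relation is computable. Suppose two configurations have adjacent types and their corresponding counters differ by at most one. Then a step joins them, because the residues modulo 3 determine the differences.

Form a game with two rays and one triangle for each type. The vertices of the triangle are *on*, *off*, and a third that is never legal. A position is legal when the types that are on form a singleton or an adjacent pair, and the ray places agree with at least one of them.

Each agreeing type determines a configuration. By the previous paragraph, the configurations determined by one position, or by two positions one move apart, are connected. Conversely, a step is simulated by switching on the new type, moving a counter if necessary, and switching off the old type. So connectivity in this game expresses halting.

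It remains to make the game binary. For each illegal tuple $(p_1,\dots,p_m)$, add triangles $z_1,\dots,z_m$ with vertices $\leftarrow,\downarrow,\rightarrow$. Impose the following conflicts:

- $z_i={\downarrow}$ conflicts with $p_i$;
- $z_i={\rightarrow}$ conflicts with $z_{i+1}={\leftarrow}$;
- $z_1={\leftarrow}$ and $z_m={\rightarrow}$ each conflict with every place of track 1.

Call $i$ *free* if token $i$ is not at $p_i$. A legal setting has some $z_i={\downarrow}$, so some $i$ is free. Conversely, if $i$ is free, then the setting $c_i=({\rightarrow}\cdots{\rightarrow}\,{\downarrow}\,{\leftarrow}\cdots{\leftarrow})$ with $\downarrow$ at $i$ is legal.

Any legal setting with $z_i={\downarrow}$ reaches $c_i$ by working outward from $i$. If $j$ is also free, we can then put $z_j={\downarrow}$ and reach $c_j$. So the legal settings over one original position are connected. Finally, two original legal positions one move apart share a free index. Hence the binary game preserves and reflects connectivity. ∎

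### B.2 Encoding a Game

Fix a binary game with $m$ tracks. For a place $p$, let $D_p$ be a tensor of copies of $D$, one for each conflict involving $p$. On a ray, call $\{0\}$ the *origin* and the class of $1$ the *junction*. All other places are *ordinary*. The context $\Gamma$ has the following hypotheses.

| For each | a hypothesis of the set |
|---|---|
| origin $p$ | $M(a)\multimap D_p$ |
| ordinary place $p$ | $\int_y(M(y)\otimes L(y)\multimap D_p)$ |
| junction $p$ | $\int_x\int_y(M(G\,x\,y)\otimes L(x)\otimes L(y)\multimap D_p)$ |
| link (listed below) | $\int_x(L(x)\otimes M(x))$ |
| conflict | $D\otimes D\multimap I$ |
| ray | $a\to G\,a\,a$, named $g$ |

We wire the links, places and conflicts into an acyclic *network*. Each conflict consumes one $D$ from each of its two places. Each link feeds one $L$-input and one $M$-input.

A triangle has three links, each feeding the $L$-input of one place and the $M$-input of the next. A ray has an origin $o$, a junction $j$ with inputs $M,L_1,L_2$, and ordinary places $p,q$ for the classes of $2$ and $3$. Its four links feed

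$$(j.L_1,\ o.M),\qquad(p.L,\ j.M),\qquad(q.L,\ p.M),\qquad(j.L_2,\ q.M).$$

A *slot* is an $L$- or $M$-wire together with an address in $\{1,2\}^*$, read as a path from the root of a tree of $G$'s. A triangle vertex has two slots: its two input wires, at the empty address $\varepsilon$. With $\pi_k=2^k1$ and $k\ge0$, the slots of the ray vertices are as follows.

| Vertex | Slots |
|---|---|
| $0$ | $(o.M,\varepsilon)$ |
| $1$ | $(j.L_1,\varepsilon),\ (j.M,\pi_0)$ |
| $3k+2$ | $(p.L,\pi_k),\ (p.M,\pi_k)$ |
| $3k+3$ | $(q.L,\pi_k),\ (q.M,\pi_k)$ |
| $3k+4$ | $(j.L_2,\pi_k),\ (j.M,\pi_{k+1})$ |

Naturality of a link or an ordinary place moves an action between its two wires, at the same address. Naturality of a junction relates $(j.M,1\pi)$ to $(j.L_1,\pi)$, and $(j.M,2\pi)$ to $(j.L_2,\pi)$. Inspection of the table gives the following property.

> **(†)** The listed slots are closed under these relations. Places relate exactly the two slots of one vertex. The pairs related by links correspond exactly to the edges of the tracks.

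For a legal position $c$ and sufficiently large $N$, we define an element

$$\Gamma\vdash e_{c,N}:\bigotimes_{i=1}^m\big((a\to a)\multimap I\big).$$

Put $a_0=a$ and $a_{N+1}=G\,a\,a_N$. Define $g_N:a_N\to a_{N+1}$ by $g_0=g$ and $g_{N+1}=G(\mathsf{id}_a,g_N)$.

On each ray, instantiate $p$, $q$ and the last three links at $a_N$, and instantiate the junction at $(a,a_N)$. Insert $M(g_N)$ on the wire $j.M$ so that the types match. Instantiate all other ends at $a$.

Next, let an input $\tau_i:a\to a$ act at a slot of the vertex occupied by token $i$. For $k<N$, the address $\pi_k$ is a leaf $a$ of $a_N$. An action there commutes with $g_N$, which acts at the disjoint address $2^N$.

Because $c$ is legal, no node lies downstream of two inputs. So the diagram can be divided into a *common part* and $m$ disjoint *private parts*, where the $i$th private part contains the action of $\tau_i$ and is closed downstream. The element $e_{c,N}$ runs the common part and returns the tensor of the private parts, each abstracted over its $\tau_i$.

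This element does not depend on the division, since currying is natural: nodes not downstream of $\tau_i$ may be moved out of its abstraction. By (†) and naturality of the places, it does not depend on the choice of slots either.

**Lemma 9.** *If all ray tokens of $c$ are at $0$, then $e_{c,N}$ is defined for all $N$ and does not depend on $N$. Call it $e_c$. If two such positions $c,c'$ are connected, then $e_c=e_{c'}$.*

*Proof.* With the ray tokens at $0$, all links of the rays and the places $j,p,q$ may be put in the common part. In $e_{c,N+1}$, naturality of $j$ in $y$ turns $M(g_{N+1})$ into $L(g_N)$ on $j.L_2$. Move this action through the next link, through $q$, the next link, $p$ and the last link. Each step lowers an instantiation from $a_{N+1}$ to $a_N$. We finish with $M(g_N)$ on $j.M$. Doing this on each ray gives $e_{c,N}$.

Now choose $N$ large enough for a given sequence of moves. Suppose token $i$ crosses a link. Put in its private part that link, both places it feeds, the actions between them, and all conflicts of those places. Both positions are legal, so this part contains nothing downstream of another input. Naturality of the link can therefore be applied under the abstraction of $\tau_i$, and it performs the move. ∎

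**Lemma 10.** *If $e_c=e_{c'}$, then $c$ and $c'$ are connected.*

*Proof.* We construct a model. Let $s,t$ range over closed trees built from $a$ and $G$. Let $\mathcal B$ be the symmetric monoidal category with generating objects $X(s,t)$, $L(t)$, $M(t)$ and $D$, and the following generating arrows:

- identities and composition for $X$, and the actions of $G$, $L$ and $M$;
- for each hypothesis in $\Gamma$, one arrow for each instantiation of its ends, read as a map from its inputs to its outputs.

Impose only the category and functor laws, and naturality of each hypothesis in each of its variables.

Presheaves on $\mathcal B$ form a cosmos under Day convolution, and the Yoneda embedding is strong monoidal. So these data give a model of $\Sigma_0$ and a global element of each hypothesis. The global elements of the conclusion form the set

$$\int^{Y_1,\dots,Y_m}\mathcal B(I,Y_1\otimes\dots\otimes Y_m)\times\prod_i\mathcal B(Y_i\otimes X(a,a),I).$$

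The element $e_c$ denotes the class of the tuple formed by its common and private parts.

Arrows of $\mathcal B$ are acyclic string diagrams modulo the imposed equations [11]. Two tuples of diagrams therefore represent the same element exactly when they are connected by steps of two kinds: moving a subdiagram across one of the interfaces $Y_i$, or applying an equation inside one diagram.

Glue each tuple into a single diagram with $m$ inputs and no outputs. Steps of the first kind leave this diagram unchanged. Steps of the second kind preserve its underlying network, obtained by deleting the hom wires and the nodes producing them, and erasing the actions on $L$- and $M$-wires.

Follow input $i$ forward. It passes through composition nodes and $G$-nodes until it acts on a wire of the network. That wire, together with the ports at which it entered the $G$-nodes, read outermost first, is its slot. The category and functor laws preserve this slot. A naturality equation changes it by one of the relations in (†).

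So, starting from the tuple for $e_c$, input $i$ always determines a vertex of track $i$. The $L$- and $M$-wires of a node all belong to one track. Hence each step moves at most one token, along at most one edge.

Every position obtained in this way is legal. Indeed, everything downstream of input $i$ lies in the $i$th private diagram. If two tokens occupied conflicting places, their conflict node would lie in two different private diagrams.

If $e_c=e_{c'}$, then by Theorem 1 their tuples are connected by such steps. This yields a sequence of moves from $c$ to $c'$. ∎

By Lemmas 8–10, equality of the closed elements $\lambda\Gamma.e_c$ and $\lambda\Gamma.e_{c'}$ is $\Sigma^0_1$-hard. By Theorems 1 and 2, equality in every model coincides with provable equality, which is recursively enumerable. This proves Theorem 5. ∎
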